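\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand\B{{\mathcal B}}
\newcommand\Lp{{\mathcal L}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\eps{\varepsilon}
\newcommand\vf{\varphi}
\newcommand\ab{{\mathrm a}}
\newcommand\gauss{{\mathfrak g}}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Id}{Id}

\begin{document}
\title[Local limit theorems for coupled discontinuous maps]{Local limit theorems for coupled discontinuous interval maps with long range interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove central and local limit theorems for weakly coupled piecewise expanding interval maps on $\Z^d$. The single site map may be discontinuous, which answers a question of Bardet, Gou\"ezel and Keller, and its slopes may be close to $1$ if it has no periodic singularity. The interaction may decay like any power of the distance with exponent larger than $3d$. Observables may be vector valued, discontinuous and dependent on all coordinates, and they need not be aperiodic. The main step is a decay estimate in total variation for the Fourier-transfer operators, obtained without quasi-compactness.
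\end{abstract}
\keywords{Coupled map lattice, piecewise expanding map, long range interaction, local limit theorem}
\subjclass[2020]{37L60, 60F05}
\maketitle

\section{Results}

For a chaotic map $T$, the central limit theorem describes the Birkhoff sums $S_nf=\sum_{j=0}^{n-1}f\circ T^j$ on the scale $\sqrt n$, and the local limit theorem describes them on the scale $1$. The usual route to the latter goes through quasi-compactness of the Fourier-transfer operators $\nu\mapsto T_*(e^{itf}\nu)$, as in \cite{GH}. This is hard to obtain for a coupled map lattice, whose phase space has infinite dimension.

Central limit theorems are known for coupled analytic maps \cite{Ba} and for coupled expanding maps with full branches \cite{GuH}. For general piecewise expanding maps with slopes larger than $2$, Keller and Liverani \cite{KL06} proved uniqueness and exponential mixing of the SRB measure. They treat couplings of finite range, and exponentially decaying ones if the single site map is continuous. The closest work to ours is that of Bardet, Gou\"ezel and Keller \cite{BGK}. They proved the local limit theorem for a continuous single site map with slopes larger than $2$, a coupling of finite range, and an aperiodic Lipschitz observable of finitely many coordinates. They expected an extension to exponentially decaying couplings and observables, and left open whether continuity can be dropped. We drop it, and we relax all the other restrictions just listed at the same time.

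Let $I=[0,1]$ and $\Omega=I^{\Z^d}$, with the product topology. We use the maximum norm on $\Z^d$ and put $\Lambda_R=\{p:|p|\le R\}$. A function on $\Omega$ \emph{lives on} $V\subset\Z^d$ if it depends only on the coordinates in $V$. It is \emph{local} if it lives on a finite set. All functions are Borel, and $\Lip_p$ is the Lipschitz constant in the variable $x_p$.

For a complex measure $\nu$ on $\Omega$, let $|\nu|$ be its total variation norm, and let
\[
\Var_p\nu=\sup|\nu(\partial_p\vf)|,\qquad \Var\nu=\sup_p\Var_p\nu,
\]
where $\vf$ runs over the local $C^1$ functions with $|\vf|\le1$. The same definition applies to measures on $I$. The Banach space $\B=\{\nu:\Var\nu<\infty\}$ of measures of bounded variation contains the product Lebesgue measure $\Leb$.

The single site map $\tau:I\to I$ has finitely many branches $\tau_i$, defined on the intervals of a partition of $I$. Inside its interval, each branch is monotone and $C^2$ with bounded first and second derivatives, and $\inf|\tau'|>1$. We extend each branch to the closure of its interval. The partition points in $(0,1)$ are called \emph{singular}; $\tau$ may jump there. An \emph{orbit segment} of length $n$ is a sequence $y_0,\dots,y_n$ with a choice of extended branches such that $y_{j+1}=\tau_{i_j}(y_j)$. We make two assumptions.
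\begin{itemize}
\item[(M)] There are $C>0$ and $\alpha_0<1$ such that $|\tau^n_*\sigma|\le C\alpha_0^n\Var\sigma$ for all $n$ and all measures $\sigma$ on $I$ with $\sigma(I)=0$.
\item[(E)] For some $n$, every orbit segment of length $n$ satisfies
\[
\prod_{j<n}|\tau_{i_j}'(y_j)|>2^{\#\{j<n\,:\,y_j\text{ is singular}\}}.
\]
\end{itemize}
Condition (M) is the usual mixing assumption, also used in \cite[Section 4]{BGK}. Condition (E) holds if $\inf|\tau'|>2$. It also holds, whatever the slopes, if no orbit segment leads from a singular point back to itself.

A \emph{coupling of decay $s$ and strength $\eps$} is a continuous map $\Phi=\Id+A:\Omega\to\Omega$ with the following properties. Each $A_q$ is $C^2$ in every finite set of variables, $|A_q|\le\eps$, and the numbers
$J_{qp}=\max\big(|\partial_pA_q|_\infty,\sup_i|\partial_i\partial_pA_q|_\infty\big)$ satisfy
\begin{equation}\label{eq:coupling}
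\sum_{q:\,|q-p|\ge r}(J_{qp}+J_{pq})\le\eps(1+r)^{-s}\qquad(p\in\Z^d,\ r\ge0).
\end{equation}
Up to a constant factor in the strength, this includes the finite range couplings of \cite{BGK}, for every $s$. With $s=a-d$, it also includes the long range diffusive coupling
\begin{equation}\label{eq:diffusive}
\Phi_q(x)=x_q+\eps\sum_{p\ne q}|p-q|^{-a}(x_p-x_q).
\end{equation}
Put $(T_0x)_p=\tau(x_p)$, $T=\Phi\circ T_0$ and $P\nu=T_*\nu$.

\begin{thm}\label{thm:inv}
Assume (M) and (E), and let $s>2d$. There is $\eps_1=\eps_1(\tau,d,s)>0$ such that, for every coupling of decay $s$ and strength at most $\eps_1$, the map $T$ has a unique invariant probability measure $\mu$ in $\B$. There are $C,c>0$ such that, for $\nu\in\B$, $R\ge1$ and $\psi$ living on $\Lambda_R$,
\begin{equation}\label{eq:mixing}
|P^n\nu(\psi)-\nu(1)\mu(\psi)|\le CRe^{-n^c}|\psi|_\infty\Var\nu .
\end{equation}
The measure $\mu$ is exact, and $\frac1n\sum_{j<n}\delta_{T^jx}\to\mu$ almost surely for every probability measure in $\B$.
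\end{thm}

To describe the observables, let $\|g\|_*=\sup\{\nu(|g|):\nu\ge0,\ \Var\nu\le1\}$. We call $f:\Omega\to\R^k$ \emph{admissible} if $\||f|^{2+\delta}\|_*<\infty$ for some $\delta>0$, and if there are $C>0$ and $\gamma\in(0,1]$ such that, for every $K\ge1$, some function $f_K$ living on $\Lambda_K$ satisfies
\begin{equation}\label{eq:adm}
\sup_p\Lip_p(f_K)\le K,\qquad \|f-f_K\|_*\le CK^{-\gamma}.
\end{equation}
Every function that is H\"older for the metric $\sum_p(1+|p|)^{-d-1}|x_p-y_p|$ is admissible. If $g$ lives on a set of $n$ sites, the Sobolev inequality gives $\|g\|_*\le C_n\|g\|_{L^n(\Leb)}$. So indicators of polyhedra in finitely many coordinates are admissible too, and so is $\log|x_p-x_q|$ for $p\neq q$.

Let $\Gamma$ be the group of those $t\in\R^k$ for which there are a constant $\lambda_t$ and a function $u_t$, both of modulus $1$, with
\begin{equation}\label{eq:Gamma}
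e^{it\cdot f}u_t=\lambda_t\,u_t\circ T\qquad\mu\text{-almost everywhere.}
\end{equation}
By mixing, $\lambda_t$ is unique and $u_t$ is unique up to a constant factor. We take $u_0=1$. For $k=1$, aperiodicity in the sense of \cite{BGK} means $\Gamma=\{0\}$. We write $\hat h(t)=\int e^{-it\cdot y}h(y)\dd y$.

\begin{thm}\label{thm:main}
In the setting of Theorem \ref{thm:inv}, let $f:\Omega\to\R^k$ be admissible with $\mu(f)=0$, and let $\nu\in\B$ be a probability measure.

\noindent\textbf{Central limit theorem.} Under $\nu$, the law of $S_nf/\sqrt n$ tends to $\mathcal N(0,\Sigma)$, where $\Sigma$ does not depend on $\nu$. One has $y\cdot\Sigma y=0$ if and only if $y\cdot f=u-u\circ T$ $\mu$-almost everywhere for some measurable $u$.

\noindent\textbf{Local limit theorem.} Suppose that $\Sigma$ is invertible, and let $\gauss$ be the density of $\mathcal N(0,\Sigma)$. Then $\Gamma$ is discrete. For every Schwartz function $h$ and every bounded local $\psi$, uniformly in $z\in\R^k$,
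\begin{multline}\label{eq:LLT}
n^{k/2}\int h(S_nf-z)\,\psi\circ T^n\dd\nu\\
=\gauss\Big(\frac z{\sqrt n}\Big)\sum_{t\in\Gamma}\hat h(t)\,e^{-it\cdot z}\lambda_t^n\,c_t(\nu)\,\mu(u_t\psi)+o(1).
\end{multline}
The constants $c_t(\nu)$, defined in Theorem \ref{thm:operators}, satisfy $|c_t(\nu)|\le1$ and $c_0(\nu)=1$. They equal $\nu(\bar u_t)$ if $\nu\ll\mu$.

In the two following cases, $\Sigma$ is automatically invertible.
\begin{itemize}
\item[(a)] If $\Gamma=\{0\}$, then for every bounded box $D\subset\R^k$, uniformly in $z\in\R^k$,
\[
n^{k/2}\nu\{S_nf\in z+D\}=\gauss(z/\sqrt n)\,|D|+o(1).
\]
\item[(b)] If $f+v$ takes its values in $\Z^k$ for some $v\in\R^k$, and $\Gamma=2\pi\Z^k$, then uniformly in $z\in\Z^k-nv$,
\[
n^{k/2}\nu\{S_nf=z\}=\gauss(z/\sqrt n)+o(1).
\]
\end{itemize}
\end{thm}

Apart from the value of $\eps_1$, Theorem 1.2 of \cite{BGK} is contained in the central limit theorem and case (a), with $k=1$, $z=0$ and $\nu=\mu$. Case (b) applies to occupation times, for instance. The threshold $\eps_1$ does not depend on $f$.

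The assumption $s>2d$ means $a>3d$ in \eqref{eq:diffusive}. One would like to cover all $a>d$, and we have not been able to do so. The condition $s>2d$ enters only through Lemma \ref{lem:KL}; the other arguments need $s>d$. Also, we obtain no spectral gap, so we do not extend the refinements of \cite[Remark 1.4]{BGK}, such as the rate in the central limit theorem.

Theorem \ref{thm:main} rests on the following description of the Fourier-transfer operators $P_t\nu=P(e^{it\cdot f}\nu)$. They do not increase the total variation norm, but they need not preserve $\B$.

\begin{thm}\label{thm:operators}
Let $f$ be as in Theorem \ref{thm:main}.
\begin{itemize}
\item[(i)] For $t\in\Gamma$ and $\nu\in\B$ there is a number $c_t(\nu)$, with $|c_t(\nu)|\le|\nu|$, such that for all $y\in\R^k$ and all bounded local $\psi$,
\[
\lambda_t^{-n}P^n_{t+y/\sqrt n}\,\nu(\psi)\to c_t(\nu)\,\mu(u_t\psi)\,e^{-y\cdot\Sigma y/2}.
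\]
\item[(ii)] If $\Sigma$ is invertible, then $\Gamma$ is discrete. For every $M$ there are $C,c>0$ such that, for $|t|\le M$ and $\nu\in\B$,
\[
|P_t^n\nu|\le C\exp\big(-c\min\{n\dist(t,\Gamma)^2,\sqrt n\}\big)\Var\nu .
\]
\item[(iii)] If moreover $f$ is continuous and $\sup_p\Lip_p(f)<\infty$, then for $t\notin\Gamma$ the operator $P_t$ is bounded on $\B$ with spectral radius less than $1$.
\end{itemize}
\end{thm}

In contrast to \cite{BGK}, statement (iii) concerns $\B$ itself and not an extension of it. The Fourier inversion that leads to Theorem \ref{thm:main} is carried out in Appendix \ref{app}.

\begin{rem}\rm
The strict inequality in (E) cannot be replaced by $\ge$. The mechanism is that of Keller's W-shaped map \cite{K}. Let $\tau(y)=\frac14-2|y-\frac14|$ on $[\frac18,\frac38]$ and $\tau(y)=\frac34+2|y-\frac34|$ on $[\frac58,\frac78]$. Let $\tau$ map each of the three remaining intervals affinely onto $I$. This is a mixing Markov map with $\inf|\tau'|=2$.

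Take $A_p(x)=\eps\vf(x_p)$, where $\vf$ is smooth, vanishes near $0$ and $1$, equals $1$ near $\frac14$, and equals $-1$ near $\frac34$. For small $\eps$, each site carries a full tent map on both intervals of radius $\eps$ around $\frac14$ and $\frac34$. The two corresponding products of uniform measures are invariant and belong to $\B$. Their average violates the central limit theorem for $f(x)=x_0-\frac12$.
\end{rem}

The proof starts from two ideas of \cite{KL06}: a measure is split into pieces of zero mass along one coordinate, and such a piece is contracted by decoupling that coordinate. Weighted variations are used in a related way in \cite[Section 4]{BGK}. Lemma \ref{lem:KL} carries the contraction over to long range couplings by an induction on scales. It allows Lipschitz multipliers near the origin and inserts them one step at a time. Thus we never differentiate $S_nf$, which is where \cite{BGK} needs continuity. The contraction then converts weak convergence in $L^\infty(\mu)$ into decay in total variation, uniformly on bounded subsets of $\B$ (Lemma \ref{lem:key}). Finally we concatenate blocks of time on which the norm is halved; compare the contracting blocks of \cite{DH}.

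\section{Functional analytic constructions}

The letters $C,c$ denote positive constants that may change from line to line. In Lemmas \ref{lem:LY} and \ref{lem:KL} they depend only on $\tau,d,s$. Elsewhere they may also depend on $f$ and on a bound $M\ge1$ for $|t|$.

\subsection{Measures of bounded variation}

Let $\nu^\ab$ be the absolute value of the measure $\nu$, and $\pi_V\nu$ its marginal on $I^V$. Put
\[
E_V\nu=\pi_{V^c}\nu\otimes\Leb_{I^V},\qquad \B_p=\{\nu\in\B:E_{\{p\}}\nu=0\}.
\]
Thus $E_V\nu=0$ if and only if $\nu$ annihilates all bounded functions living on $V^c$. Both $|\cdot|$ and $\Var_p$ are lower semicontinuous for weak convergence.

The finite dimensional marginals of $\nu\in\B$ have densities of bounded variation. The number $\Var_p\nu$ is the supremum, over these marginals, of the integral of the one-dimensional variations in the direction $p$ (see \cite{KL05}). Consequently, any local function with $|\vf|\le1$ and $\Lip_p\vf<\infty$ may serve as a test function for $\Var_p\nu$.

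\begin{lem}\label{lem:BV}
Let $\nu\in\B$.
\begin{itemize}
\item[(a)] $2|\nu|\le\Var_p\nu$ for all $p$, and $\Var\nu^\ab\le\Var\nu$.
\item[(b)] $\Var_p(u\nu)\le|u|_\infty\Var_p\nu+\Lip_p(u)|\nu|$ if $u$ is continuous, or if $u$ is bounded and independent of $x_p$.
\item[(c)] For any complex measure $\sigma$, one has $\Var_q(E_V\sigma)\le\Var_q\sigma$ for all $q$, and $\Var_q(E_V\sigma)\le2|\sigma|$ for $q\in V$. If $V$ is finite, then $\nu-E_V\nu=\sum_{p\in V}\nu_p$ with $\nu_p\in\B_p$ and $\Var_q\nu_p\le2\Var_q\nu$ for all $q$.
\item[(d)] Let $V$ be finite, and let $\Pi$ average the coordinates in $V$ over the cubes of the regular partition of $I^V$ of mesh $1/n$. Then $|\nu-\Pi\nu|\le\frac{\#V}n\Var\nu$. In particular, if a bounded sequence in $\B$ converges weakly, then its finite dimensional marginals converge in total variation.
\end{itemize}
\end{lem}

\begin{proof}
For the first part of (a), test with primitives in $x_p$ that vanish at $x_p=\frac12$. The second part is \cite[Lemma 2.3]{BGK}.

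For local $u$, (b) follows from $u\,\partial_p\vf=\partial_p(u\vf)-\vf\,\partial_pu$. In general, approximate $u$ in $L^1(\nu^\ab)$ by local functions obeying the same bounds.

The inequalities in (c) follow by integrating the test function over the coordinates in $V$. For the decomposition, enumerate $V$, let $V_j$ consist of its first $j$ points, and use the pieces $(E_{V_{j-1}}-E_{V_j})\nu$.

For (d) with $V=\{p\}$, note that if $|\vf|\le1$, then $\vf$ minus its averages has a primitive in $x_p$ bounded by $1/n$. The general case follows by telescoping.
\end{proof}

\subsection{A change of coordinates}

Periodic singularities are the known obstruction to stability of maps with small slopes; see \cite{BK}, and \cite{Bl} for finite lattices. Under (E), a change of metric concentrates the expansion where it is needed.

\begin{lem}\label{lem:conj}
There is a smooth diffeomorphism $H$ of $I$ such that $\hat\tau=H\circ\tau\circ H^{-1}$ satisfies $\inf|\hat\tau'|>1$, and both one-sided derivatives of $\hat\tau$ at each singular point exceed $2$ in modulus.
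\end{lem}

\begin{proof}
Let $Z$ be the disjoint union of the closed domains of the branches, so that $\tau$ and $\tau'$ are continuous on $Z$. Put $g=2/|\tau'|$ at singular points and $g=1/|\tau'|$ elsewhere. This function is upper semicontinuous.

A $\delta$-chain is a finite sequence $z_0,z_1,\dots$ in $Z$ with $|\tau z_i-z_{i+1}|\le\delta$. By (E) and compactness, for small $\delta$ the products of $g$ along $\delta$-chains of $n$ points have a supremum less than $1$. So there is $\vartheta<1$ such that the product along any $\delta$-chain of $j$ points is at most $C\vartheta^j$.

For $y\in\R$, let $W_0(y)$ be the supremum of $1$ and of the numbers $\vartheta^{-j}g(z_0)\cdots g(z_{j-1})$, taken over the $\delta$-chains with $|z_0-y|<\delta/2$. Then $W_0$ is lower semicontinuous and $1\le W_0\le C$. Placing $z$ in front of a chain shows that
\[
g(z)W_0(\tau z-v)\le\vartheta W_0(z-v)\qquad(z\in Z,\ |v|<\delta/2).
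\]
Convolution with a smooth probability density supported in $(-\delta/2,\delta/2)$ yields a smooth positive $W$ with $g(z)W(\tau z)\le\vartheta W(z)$. Choose $H'$ proportional to $1/W$. Then $|\hat\tau'(Hz)|=|\tau'(z)|W(z)/W(\tau z)\ge g(z)|\tau'(z)|/\vartheta$.
\end{proof}

Apply $H$ in every coordinate. Variations and Lipschitz constants change by bounded factors, so $\B$, admissibility and (M) are preserved. The new coupling is obtained by expressing $H(x_q+A_q(x))-H(x_q)$ in the new variables. By the chain rule, its coefficients are at most $C(J_{qp}+\eps1_{p=q})$, and its strength is at most $C\eps$. We may therefore assume from now on that $\tau$ itself satisfies the conclusion of Lemma \ref{lem:conj}.

\subsection{Weighted estimates}

We fix $\Phi$ and its coefficients $J_{qp}$. A coupling $F$ is \emph{dominated} if $|F_q(x)-x_q|\le\eps$ for all $q$ and its coefficients are at most the $J_{qp}$. Convex combinations of dominated couplings are dominated.

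For $K\ge1$, put
\[
w_q=1+K^{s+1}(K+|q|)^{-s},\qquad \|\nu\|_K=\sup_q\frac{\Var_q\nu}{w_q}.
\]
A \emph{$K$-multiplier} is a function $u$ living on $\Lambda_K$ with $|u|\le1$ and $\sup_q\Lip_q u\le K$. We also allow $K=0$: then $w\equiv1$, and the only multiplier is $u=1$. In all cases $w\le1+K$ and $2|\nu|\le\|\nu\|_K\le\Var\nu$.

A \emph{$K$-evolution} with dominated coupling $F$ is a product
\[
Q^{(n)}=Q_n\cdots Q_1,\qquad Q_j\nu=F_*T_{0*}(u_j\nu),
\]
where the $u_j$ are $K$-multipliers. The $Q_j$ do not increase $|\cdot|$.

\begin{lem}\label{lem:LY}
There are $\theta\in(0,1)$ and $C$ such that, for small $\eps$, all $K$-evolutions satisfy
\begin{equation}\label{eq:LY}
\|Q^{(n)}\nu\|_K\le\theta^n\|\nu\|_K+C|\nu|\qquad(\nu\in\B).
\end{equation}
Let $\tilde Q^{(n)}$ have the same multipliers and a dominated coupling $\tilde F$. Put $\Delta_q=\max\big(|\tilde F_q-F_q|_\infty,\sup_i\Lip_i(\tilde F_q-F_q)\big)$. Then
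\begin{equation}\label{eq:compare}
|Q^{(n)}\nu-\tilde Q^{(n)}\nu|\le Cn\,\|\nu\|_K\sum_qw_q\Delta_q .
\end{equation}
The constants do not depend on $K$.
\end{lem}

\begin{proof}
We treat the three factors of $Q_j$ as in \cite{KL05}. Since $w_q\ge2^{-s}K$ on $\Lambda_K$, Lemma \ref{lem:BV}(b) gives $\|u_j\nu\|_K\le\|\nu\|_K+2^s|\nu|$.

Next, let $\vf$ be a test function and $\chi=\vf\circ T_0/\tau'(x_p)$. On each branch, $\partial_p\chi-(\partial_p\vf)\circ T_0$ is bounded by a constant. On each side of each singular point, subtract from $\chi$ the function, affine in $x_p$, that cancels the one-sided limit of $\chi$ and falls to zero at a small fixed distance. The result is Lipschitz in $x_p$, and the derivative has changed by a bounded amount. By Lemma \ref{lem:conj}, the result is bounded by a constant $\theta_0<1$. Hence
\[
\Var_p(T_{0*}\nu)\le\theta_0\Var_p\nu+C|\nu|.
\]

For the coupling, we first note that
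\begin{equation}\label{eq:weight}
\sum_iJ_{ij}w_i\le C\eps\,w_j .
\end{equation}
Indeed, let $K\ge1$. If $|i-j|<(K+|j|)/2$, then $w_i\le2^sw_j$. The other $i$ contribute at most $(1+K)\eps2^s(K+|j|)^{-s}\le 2^{s+1}\eps w_j$, by \eqref{eq:coupling}. So the matrix $G=\sum_{n\ge0}J^n$ satisfies $\sum_iG_{ij}w_i\le(1+C\eps)w_j$, and its column sums are at most $1+C\eps$.

Set to $0$ the variables of $F$ outside a large finite box containing $j$ and the variables of $\vf$. In this box, $b=(DF)^{-1}$ exists and $|b_{ij}|\le G_{ij}$. The formula $\partial_ib=-b(\partial_iDF)b$ gives
\[
\sum_i|\partial_ib_{ij}|\le\sum_{i,q,p}G_{iq}J_{qp}G_{pj}\le C\eps .
\]
Moreover,
\[
(\partial_j\vf)\circ F=\sum_i\partial_i(b_{ij}\,\vf\circ F)-\vf\circ F\sum_i\partial_ib_{ij}.
\]
Integrate this against $\nu$, and let the box grow, using the continuity of $F$. We obtain $\Var_j(F_*\nu)\le\sum_iG_{ij}\Var_i\nu+C\eps|\nu|$, whence
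\begin{equation}\label{eq:F}
\|F_*\nu\|_K\le(1+C\eps)\|\nu\|_K .
\end{equation}
Combining the three estimates and iterating proves \eqref{eq:LY}.

For \eqref{eq:compare}, put $F^v=F+v(\tilde F-F)$. For $\sigma\in\B$,
\[
(\tilde F_*\sigma-F_*\sigma)(\vf)=\int_0^1\sum_qF^v_*\big((\tilde F_q-F_q)\sigma\big)(\partial_q\vf)\dd v .
\]
By \eqref{eq:F} and Lemma \ref{lem:BV}(b), the $q$-th term is at most $Cw_q\Delta_q\|\sigma\|_K$. A telescoping sum and \eqref{eq:LY} finish the proof.
\end{proof}

For $V$ finite and $r\ge1$, define the \emph{cut coupling} $\Phi^{V,r}$ as follows. In $\Phi_q$, set to $0$ every variable $x_p$ such that $|p-q|>r$ and $\{p,q\}\cap V\ne\emptyset$. This coupling is dominated. Compare it with $\Phi$ by removing one variable at a time. This shows that $\Delta_q$ is at most the sum of $J_{qp}$ over the variables removed from $\Phi_q$. Therefore
\begin{equation}\label{eq:cut}
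\sum_qw_q\Delta_q\le\sum_{p\in V}\ \sum_{|q-p|>r}(J_{qp}w_q+J_{pq}w_p).
\end{equation}

\subsection{Two approximations of $P_t^n$}

Here $f$ is admissible and $|t|\le M$. The first lemma replaces the Lasota-Yorke inequality for $P_t$.

\begin{lem}\label{lem:reg}
Let $\theta_1=\theta^{\gamma/2}$. For $\nu\in\B$, $n\ge1$ and $K\ge1$, one can write $P_t^n\nu=\nu'+\nu''$ with
\[
\Var\nu'\le CK(|\nu|+\theta_1^n\Var\nu),\qquad |\nu''|\le CK^{-\gamma}(|\nu|+\theta_1^n\Var\nu).
\]
\end{lem}

\begin{proof}
Put $K_j=K\theta^{-j/2}$, $Y_j\sigma=P(e^{it\cdot f_{K_j}}\sigma)$ and $\nu'=Y_1\cdots Y_n\nu$. Lemma \ref{lem:BV}(b) and the unweighted form of \eqref{eq:LY} give $\Var(Y_j\sigma)\le\theta\Var\sigma+CK_j|\sigma|$. Thus $\Var\nu'\le\theta^n\Var\nu+CK|\nu|$.

The absolute value of $Y_{j+1}\cdots Y_n\nu$ is at most $P^{n-j}\nu^\ab$, whose variation is at most $\theta^{n-j}\Var\nu+C|\nu|$. Telescoping and \eqref{eq:adm} give
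\[
|P_t^n\nu-\nu'|\le C\sum_{j=1}^nK_j^{-\gamma}\big(\theta^{n-j}\Var\nu+|\nu|\big),
\]
which implies the second bound.
\end{proof}

The second lemma says that a distant test function can be absorbed in the initial measure.

\begin{lem}\label{lem:dec}
There is $b\ge1$ with the following property. Let $N\ge2$, $n\le N$ and $L=N^b$. Let $\psi$ live on $\Lambda_N$ and $\chi$ on $\Lambda_{2L}^c$, with $|\psi|,|\chi|\le1$. For every $\nu\in\B$ there is $\tilde\nu$ with $\Var\tilde\nu\le\Var\nu$ and
\[
|P_t^n\nu(\psi\chi)-P_t^n\tilde\nu(\psi)|\le CN^{-1}\Var\nu .
\]
If $\chi=1$, one can take $\tilde\nu=E_{\Lambda_L^c}\nu$.
\end{lem}

\begin{proof}
Put $K=N^{2/\gamma}$, $r=L/(2N)$ and $\tilde T=\Phi^{\Lambda_{2L},r}\circ T_0$. Let $\tilde Q\sigma=\tilde T_*(e^{it\cdot f_K}\sigma)$. Replacing $f$ by $f_K$ in $P_t^n\sigma$ costs at most $CnK^{-\gamma}\Var\sigma$, as in the previous proof. The function $e^{it\cdot f_K}$ is an $MK$-multiplier. So \eqref{eq:compare} and \eqref{eq:cut} give, for $\sigma\in\B$,
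\begin{equation}\label{eq:dec}
|P_t^n\sigma-\tilde Q^n\sigma|\le C\big(NK^{-\gamma}+NKL^dr^{-s}\big)\Var\sigma\le CN^{-1}\Var\sigma .
\end{equation}
The last step holds for large $b$ because $s>d$. We also require $K\le L/2$.

Inside $\Lambda_{2L}$, and across its boundary, $\tilde T$ moves dependence by at most $r$ sites per step. Hence
\[
G=\psi\circ\tilde T^n\prod_{j<n}e^{it\cdot f_K\circ\tilde T^j}
\]
lives on $\Lambda_L$, while $\tilde\chi=\chi\circ\tilde T^n$ lives on $\Lambda_L^c$. Set $\tilde\nu=E_{\Lambda_L^c}(\tilde\chi\nu)$. Then $\Var\tilde\nu\le\Var\nu$ by Lemma \ref{lem:BV}(a)--(c), and
\[
\tilde Q^n\nu(\psi\chi)=\nu(G\tilde\chi)=\tilde\nu(G)=\tilde Q^n\tilde\nu(\psi).
\]
Now apply \eqref{eq:dec} to $\nu$ and to $\tilde\nu$.
\end{proof}

\section{Proof of Theorems \ref{thm:inv} and \ref{thm:operators}}

Put $\eta=\frac12-\frac ds$. Since $s>2d$, we have $0<\eta<\frac12$ and $(1+\eta)d<s/2$. The following lemma fixes $\eps_1$. Its proof is postponed to Section \ref{sec:KL}.

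\begin{lem}\label{lem:KL}
There are $\eps_1>0$, an integer $m_0\ge1$ and $R_0\ge2$ with the following property. Put $m_j=3^jm_0$ and $R_j=R_0^{(1+\eta)^j}$. If $\eps\le\eps_1$, then for every $K\in\{0\}\cup[1,\infty)$, every $K$-evolution with coupling $\Phi$ and every $j\ge0$,
\[
|Q^{(m_j)}\nu|\le R_j^{-s/2}\|\nu\|_K\qquad\text{whenever }\nu\in\B_p,\ |p|\ge K^2R_j .
\]
\end{lem}

\subsection{The invariant measure}

Taking $K=0$, we find $|P^n\nu|\le Ce^{-n^c}\Var\nu$ for all $p$ and all $\nu\in\B_p$. By Lemma \ref{lem:BV}(c),
\begin{equation}\label{eq:box}
|P^n\nu|\le|E_{\Lambda_R}\nu|+CR^de^{-n^c}\Var\nu\qquad(\nu\in\B,\ R\ge1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
We use Lemma \ref{lem:dec} with $f=0$. Let $\nu(1)=0$, and let $\psi$ live on $\Lambda_R$ with $|\psi|\le1$. The measure $\tilde\nu=E_{\Lambda_L^c}\nu$ satisfies $E_{\Lambda_L}\tilde\nu=0$. Hence, for $N\ge\max(n,R,2)$,
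\[
|P^n\nu(\psi)|\le C\big(N^{-1}+N^{bd}e^{-n^c}\big)\Var\nu .
\]
Take $N=\lceil\exp(n^c/(2bd))\rceil$. After decreasing $c$, we obtain $|P^n\nu(\psi)|\le CRe^{-n^c}\Var\nu$. This bound is trivial when $n$ is small or $R>N$, the cases where our choice of $N$ is not allowed.

The sequence $P^n\Leb$ is bounded in $\B$. Applying the last estimate to $P^j\Leb-\Leb$, we see that it converges weakly to a probability measure $\mu\in\B$. Lemma \ref{lem:dec} with $n=1$ and Lemma \ref{lem:BV}(d) show that $P$ is weakly sequentially continuous on bounded subsets of $\B$. So $P\mu=\mu$. Uniqueness and \eqref{eq:mixing} follow.

Next, let $g$ be Lipschitz, living on $\Lambda_R$, with $\mu(g)=0$, and let $N\ge\max(R,2)$ be an integer. If $\chi$ lives on $\Lambda_{2L}^c$ and $|\chi|\le1$, Lemma \ref{lem:dec} and \eqref{eq:mixing} give
\[
|\mu(g\chi)|=|P^N\mu(g\chi)|\le|P^N\tilde\nu(g)|+C|g|_\infty/N\le C|g|_\infty/N .
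\]
In other words, $|E_{\Lambda_{2L}}(g\mu)|\le C|g|_\infty/N$. Insert this in \eqref{eq:box} and choose $N$ as above. With a smaller $c$,
\begin{equation}\label{eq:exact}
|P^n(g\mu)|\le CRe^{-n^c}\big(|g|_\infty+\sup_p\Lip_pg\big).
\end{equation}
By density, $|P^n(g\mu)-\mu(g)\mu|\to0$ for every $g\in L^1(\mu)$. This is exactness.

Finally, let $\nu\in\B$ be a probability measure, and let $g$ be real, local and Lipschitz with $\mu(g)=0$. Applying \eqref{eq:mixing} to the measures $gP^j\nu$ gives $\nu((S_ng)^2)=O(n)$. The Borel-Cantelli lemma along the squares, and the boundedness of $g$, give $S_ng/n\to0$ $\nu$-almost surely. Use a countable dense family of such $g$.
\end{proof}

From now on $f$ is admissible and $\mu(f)=0$.

\begin{lem}\label{lem:CLT}
There is a nonnegative symmetric matrix $\Sigma$ such that, if $y_n\to y$ in $\R^k$ and $g,\psi$ are bounded, then
\[
\mu\big(g\,e^{iy_n\cdot S_nf/\sqrt n}\,\psi\circ T^n\big)\to\mu(g)\mu(\psi)e^{-y\cdot\Sigma y/2}.
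\]
Moreover, $y\cdot\Sigma y=0$ if and only if $y\cdot f$ is a measurable coboundary.
\end{lem}

\begin{proof}
Define $\Lp$ by $(\Lp g)\mu=P(g\mu)$. The function $f_K-\mu(f_K)$ is bounded by $CK^{d+1}$. So \eqref{eq:adm} and \eqref{eq:exact} give
\[
\|\Lp^nf\|_{L^1(\mu)}\le CK^{-\gamma}+CK^{d+2}e^{-n^c}.
\]
With a suitable $K=K(n)$, this decays faster than any power of $n$. Since $\Lp$ contracts $L^{2+\delta}(\mu)$, interpolation shows that $v=\sum_{n\ge1}\Lp^nf$ converges in $L^2(\mu)$.

We now use Gordin's method \cite{Go}. The function $\phi=f+v-v\circ T$ satisfies $\Lp\phi=0$. The central limit theorem for stationary ergodic martingale differences gives $S_nf/\sqrt n\to\mathcal N(0,\Sigma)$ under $\mu$, with $\Sigma=\mu(\phi\otimes\phi)$. If $y\cdot\Sigma y=0$, then $y\cdot\phi=0$ and $y\cdot f$ is a coboundary. Conversely, the Birkhoff sums of a coboundary are tight, which forces $y\cdot\Sigma y=0$.

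The factors $g$ and $\psi$ are removed by an argument of Eagleson type; see \cite{Gou}. Put $X_n=e^{iy_n\cdot S_nf/\sqrt n}$. For fixed $j$, we have $X_n\circ T^j-X_n\to0$ in $L^1(\mu)$. Therefore
\begin{equation}\label{eq:eag}
\mu(gX_n\,\psi\circ T^n)=\mu(\Lp^jg\cdot X_n\,\psi\circ T^{n-j})+o(1).
\end{equation}
Take $g=1$, average over a long range of $j$ and use the ergodic theorem. This shows that $\mu(X_n\,\psi\circ T^{n-j})=\mu(X_n)\mu(\psi)+o(1)$ for each $j$. For general $g$, return to \eqref{eq:eag} and use $\Lp^jg\to\mu(g)$ in $L^1(\mu)$.
\end{proof}

\subsection{Compactness}

The operators $P_t^n$ forget what happens in a large annulus, even though $f$ may depend on it.

\begin{lem}\label{lem:annulus}
For all $b,\delta>0$ there are $R$ and $n_0$ such that, if $n\ge n_0$, $R\le R'\le n^b$, $|t|\le M$ and $\nu\in\B$, then
\[
|P_t^n(\nu-E_{\Lambda_{R'}\setminus\Lambda_R}\nu)|\le\delta\Var\nu .
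\]
\end{lem}

\begin{proof}
Choose $\beta>0$ with $(1+2\beta)(1+\eta)d<s/2$. Put $K_j=R_j^\beta$, $D_j=K_j^2R_j$ and $U_j=\Lambda_{D_{j+1}}\setminus\Lambda_{D_j}$. Let $j$ be so large that $K_j\ge M$, and let $U\subset U_j$.

In $P_t^{m_j}(\nu-E_U\nu)$, replace $f$ by $f_{K_j/M}$. This costs at most $Cm_jK_j^{-\gamma}\Var\nu$ and produces a $K_j$-evolution. Only then do we split $\nu-E_U\nu$ by Lemma \ref{lem:BV}(c), and apply Lemma \ref{lem:KL} to each piece. We get $|P_t^{m_j}(\nu-E_U\nu)|\le e_j\Var\nu$, where
\[
e_j=Cm_jR_j^{-\beta\gamma}+CR_j^{(1+2\beta)(1+\eta)d-s/2}.
\]
The same bound holds at all later times.

The $e_j$ are summable. Take $R=D_{j_0}$ with $\sum_{j\ge j_0}e_j\le\delta$, and apply the operators $E_{U_j\cap\Lambda_{R'}}$, $j\ge j_0$, one after the other. Only indices with $D_j<n^b$ occur. For these, $m_j$ is bounded by a power of $\log n$, so $m_j\le n$ when $n$ is large.
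\end{proof}

\begin{lem}\label{lem:compact}
Let $(\nu_n)$ be bounded in $\B$, let $|t_n|,|t_n'|\le M$, and let $l_n,l_n'\to\infty$. Suppose that $\sigma_n=P_{t_n}^{l_n}\nu_n$ converges weakly. Then its limit is $g\mu$ with $|g|\le\sup_n|\nu_n|$, and for every bounded local $\psi$,
\[
P_{t'_n}^{l'_n}(\sigma_n-g\mu)(\psi)\to0 .
\]
\end{lem}

\begin{proof}
We have $\sigma_n^\ab\le P^{l_n}\nu_n^\ab$. By \eqref{eq:mixing}, the limit $\sigma$ satisfies $|\sigma(\vf)|\le\sup_n|\nu_n|\,\mu(|\vf|)$ for continuous local $\vf$. This gives the first claim.

Let $|\psi|\le1$. Consider first a sequence $\rho_n$, bounded in $\B$, that tends weakly to $0$. Lemma \ref{lem:dec}, with $\chi=1$ and $N=l_n'$, allows us to replace $\rho_n$ by $E_{\Lambda_L^c}\rho_n$, where $L=(l_n')^b$. Lemma \ref{lem:annulus} then allows us to apply $E_{\Lambda_L\setminus\Lambda_R}$ as well. For every $\delta>0$ we thus find $R$ such that
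\[
|P_{t_n'}^{l_n'}\rho_n(\psi)|\le|\pi_{\Lambda_R}\rho_n|+C\delta+o(1).
\]
By Lemma \ref{lem:BV}(d), the left hand side tends to $0$.

Now fix $K$ and write $\sigma_n=\sigma_n'+\sigma_n''$ by Lemma \ref{lem:reg}. Every subsequence has a further subsequence along which $\sigma_n'$ converges weakly to some $\sigma'\in\B$. Then $|\sigma'-g\mu|\le CK^{-\gamma}$, and the previous paragraph applies to $\sigma'_n-\sigma'$. Hence $\limsup|P_{t'_n}^{l'_n}(\sigma_n-g\mu)(\psi)|\le CK^{-\gamma}$, with $C$ independent of $K$. Let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:operators}(i)]
Choose $j_i\to\infty$ such that $\lambda_t^{-j_i}P_t^{j_i}\nu$ converges weakly. By Lemma \ref{lem:compact}, the limit is $g\mu$ with $|g|\le|\nu|$. Put $c_t(\nu)=\mu(g\bar u_t)$.

Let $t_n=t+y/\sqrt n$, and choose $l=l_n$ among the $j_i$ with $l_n\to\infty$ and $l_n=o(\sqrt n)$. Since $\|f\|_*<\infty$, we have $|P_{t_n}^l\nu-P_t^l\nu|=O(l/\sqrt n)$. Lemma \ref{lem:compact} and \eqref{eq:Gamma} give
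\begin{align*}
\lambda_t^{-n}P_{t_n}^n\nu(\psi)&=\lambda_t^{-(n-l)}P_{t_n}^{n-l}(g\mu)(\psi)+o(1)\\
&=\mu\big(g\bar u_t\,e^{iy\cdot S_{n-l}f/\sqrt n}\,(u_t\psi)\circ T^{n-l}\big)+o(1).
\end{align*}
Lemma \ref{lem:CLT} identifies the limit.
\end{proof}

\subsection{Decay in total variation}

Put $\kappa_t(n)=\sup\{|P_t^n\nu|:\Var\nu\le1\}$, which is nonincreasing in $n$. Fix a sequence $(g_i)_{i\ge1}$ in the unit ball of $L^\infty(\mu)$ that is dense in this ball for the $L^1$ norm, and put
\[
\Theta_t(m)=\sum_{i,j\ge1}2^{-i-j}\big|\mu(g_i\,e^{it\cdot S_mf}\,g_j\circ T^m)\big| .
\]
This is a continuous function of $t$.

\begin{lem}\label{lem:key}
For every $\delta>0$ there is $\delta'>0$ such that the conditions $m\ge1/\delta'$, $|t|\le M$ and $\Theta_t(m)\le\delta'$ imply $\kappa_t(3m)\le\delta$.
\end{lem}

\begin{proof}
It is enough to show that $\kappa_t(3m)\to0$ along any sequence of pairs $(t,m)$ with $|t|\le M$, $m\to\infty$ and $\Theta_t(m)\to0$. All limits below are taken along such a sequence.

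By density, $P_t^m(g\mu)(\psi)\to0$ for all bounded $g$ and $\psi$. It follows that, for every bounded local $\psi$,
\begin{equation}\label{eq:weak}
\sup_{\Var\nu\le1}|P_t^{2m}\nu(\psi)|\to0 .
\end{equation}
Indeed, choose measures $\nu$ that nearly attain the suprema, pass to a subsequence along which $P_t^m\nu$ converges weakly, and apply Lemma \ref{lem:compact}.

Fix $\delta>0$. Let $\Var\nu\le1$ and $\sigma=P_t^{2m}\nu$. By Lemma \ref{lem:reg}, there is $\sigma'$ with $|\sigma-\sigma'|\le\delta$ and $\Var\sigma'\le C_\delta$. Let $L=(2m)^b$, with $b$ from Lemma \ref{lem:dec}. Lemma \ref{lem:annulus} provides $R$, independent of $m$ and $\nu$, such that for large $m$,
\[
|P_t^m\sigma'|\le|E_U\sigma'|+\delta,\qquad U=\Lambda_{2L}\setminus\Lambda_R .
\]
By Lemma \ref{lem:BV}(d), there is a partition of $I^{\Lambda_R}$ into cubes $Y$, again independent of $m$ and $\nu$, whose averaging operator satisfies $|E_U\sigma'-\Pi E_U\sigma'|\le\delta$. Altogether,
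\[
|P_t^{3m}\nu|\le4\delta+|\Pi E_U\sigma|=4\delta+\sum_Y\sup_\chi|P_t^{2m}\nu(1_Y\chi)| ,
\]
where $\chi$ lives on $\Lambda_{2L}^c$ and $|\chi|\le1$. By Lemma \ref{lem:dec} and \eqref{eq:weak}, each of these finitely many suprema tends to $0$, uniformly in $\nu$. So $\limsup\kappa_t(3m)\le4\delta$.
\end{proof}

A single small value of $\kappa_t$ is enough for quantitative decay.

\begin{lem}\label{lem:halve}
There are $\delta_0,C,c>0$ such that, if $|t|\le M$, $l\ge1$ and $\kappa_t(l)\le\delta_0$, then $\kappa_t(n)\le C\exp(-c\min\{n/l,\sqrt n\})$ for all $n$.
\end{lem}

\begin{proof}
Let $C_0$ be the constant of Lemma \ref{lem:reg}. Choose $K_0\ge1$ with $3C_0K_0^{-\gamma}\le\frac18$, and put $\delta_0=1/(12C_0K_0)$.

Suppose that $\Var\nu\le1$ and $|P_t^n\nu|\le\beta\le1$. By Lemma \ref{lem:reg}, there is $\sigma$ with $|P_t^n\nu-\sigma|\le\beta/8$ and $\Var\sigma\le C\beta^{-1/\gamma}$. In particular $|\sigma|\le2\beta$. Choose $1\le m\le C\log(2/\beta)$ with $\theta_1^m\Var\sigma\le\beta$. A second use of Lemma \ref{lem:reg}, now with $K=K_0$, gives $\sigma_1$ with
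\[
|P_t^m\sigma-\sigma_1|\le\beta/8,\qquad\Var\sigma_1\le3C_0K_0\beta .
\]
Then $|P_t^l\sigma_1|\le\beta/4$, and so $|P_t^{n+m+l}\nu|\le\beta/2$. By induction, $\kappa_t(n)\le2^{-j}$ as soon as $n\ge C(jl+j^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:operators}(ii) and (iii)]
Let $\delta'$ correspond to $\delta_0$ in Lemma \ref{lem:key}. Fix $t_*$ with $|t_*|<M$.

Suppose first that $t_*\notin\Gamma$. The isometry $\psi\mapsto e^{it_*\cdot f}\psi\circ T$ of $L^2(\mu)$ has no eigenvalue. Indeed, an eigenfunction would have constant modulus by ergodicity, and its complex conjugate would provide a solution of \eqref{eq:Gamma}. By Wiener's lemma, $\Theta_{t_*}(m)$ tends to $0$ in Ces\`aro mean. Choose $m\ge1/\delta'$ with $\Theta_{t_*}(m)<\delta'$. By continuity of $\Theta_t(m)$ and Lemma \ref{lem:key}, $\kappa_t(3m)\le\delta_0$ for all $t$ near $t_*$.

Suppose next that $t_*\in\Gamma$. By \eqref{eq:Gamma} and Lemma \ref{lem:CLT},
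\[
\Theta_{t_*+y/\sqrt m}(m)\le e^{-y\cdot\Sigma y/2}+o(1)\qquad(m\to\infty),
\]
locally uniformly in $y$. Choose $B$ such that $e^{-y\cdot\Sigma y/2}\le\delta'/2$ for $|y|\ge B$. For $t\ne t_*$ near $t_*$, take $m=\lceil B^2|t-t_*|^{-2}\rceil$. Then $y=\sqrt m(t-t_*)$ satisfies $B\le|y|\le2B$, so $\kappa_t(3m)\le\delta_0$.

In both cases, Lemma \ref{lem:halve} gives $\kappa_t(n)\to0$ for all $t\ne t_*$ near $t_*$. No such $t$ lies in $\Gamma$. Indeed, for $t\in\Gamma$ we have $P_t^n(g\mu)(\bar u_t)=\lambda_t^n\mu(g\bar u_t)$, and $\mu(g\bar u_t)\ne0$ for some local Lipschitz $g$. As $M$ is arbitrary, $\Gamma$ is discrete.

Cover a compact ball by finitely many of the neighbourhoods just found. For each $t\notin\Gamma$ in the ball, we obtain $l\le C\dist(t,\Gamma)^{-2}$ with $\kappa_t(l)\le\delta_0$. Lemma \ref{lem:halve} now proves (ii). For $t\in\Gamma$ there is nothing to prove.

Under the assumptions of (iii), Lemma \ref{lem:BV}(b) and \eqref{eq:LY} give $\Var(P_t^n\nu)\le\theta^n\Var\nu+C|\nu|$. Hence the norm of $P_t^{2n}$ on $\B$ is at most $C(\theta^n+\kappa_t(n))$. For $t\notin\Gamma$, this is less than $1$ when $n$ is large.
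\end{proof}

\section{Proof of Lemma \ref{lem:KL}}\label{sec:KL}

Far from the origin, the weights are harmless. Precisely, let $R\ge2$ and $|p|\ge K^2R$. Then $K$-multipliers do not depend on $x_p$, and
\begin{equation}\label{eq:far}
w_p\le2,\qquad\sum_{|q-p|\ge r}J_{qp}w_q\le C\eps(1+r)^{-s}\quad(0\le r\le R).
\end{equation}
This is clear for $K=0$, so let $K\ge1$. If $|q|\ge|p|/2$, then $|q|\ge K^2$ and $w_q\le2$. All other $q$ satisfy $|q-p|\ge K^2R/2$ and $w_q\le2K$. Their total contribution is at most $2K\eps(K^2R/2)^{-s}\le C\eps R^{-s}$.

Fix $\alpha$ with $\max(\theta,\alpha_0)<\alpha<1$. Given $m_0$, define
\[
\delta_j=\alpha^{m_0(1+\eta)^j},\qquad R_j=\delta_j^{-2/s},\qquad m_j=3^jm_0 .
\]
Then $\theta^{m_j}\le\delta_j$. Let $C_1$ be a large constant depending only on $\tau,d,s$, to be read off from \eqref{eq:base} and \eqref{eq:step} below. Choose $m_0$ so large that $R_0\ge2$ and, for all $j\ge0$,
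\begin{equation}\label{eq:choice}
C_1\alpha_0^{m_0}\le\delta_0/2,\qquad C_1m_j^{d+1}\delta_j^\eta\le1,\qquad R_j^\eta\ge2m_j+1 .
\end{equation}
This is possible because $\log m_j$ grows linearly in $j$, whereas $\log(1/\delta_j)$ grows exponentially and is proportional to $m_0$. Then choose $\eps_1$ small enough for Lemma \ref{lem:LY} and such that $C_1m_0\eps_1\le\delta_0/2$. (In this section $\delta_0$ is the first of the numbers $\delta_j$.)

We prove by induction on $j$, for all sequences of multipliers at once, that $|Q^{(m_j)}\nu|\le\delta_j$ whenever $\nu\in\B_p$, $\|\nu\|_K\le1$ and $|p|\ge K^2R_j$.

\subsection*{The first scale}
Following \cite{KL06}, we decouple the site $p$. Put $\tilde\Phi_p(x)=x_p$. For $q\ne p$, obtain $\tilde\Phi_q$ by setting $x_p=0$ in $\Phi_q$. This coupling is dominated, with $\Delta_p\le\eps$ and $\Delta_q\le J_{qp}$ for $q\ne p$. So $\sum_qw_q\Delta_q\le C\eps$ by \eqref{eq:far}.

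The multipliers do not depend on $x_p$. Therefore $\tilde Q^{(n)}$ consists of $\tau_*^n$ acting on the coordinate $p$, followed by an operator that does not increase $|\cdot|$. Since $\nu\in\B_p$, its finite dimensional marginals have zero mass on almost every line in the direction $p$. Applying (M) on each line gives $|\tilde Q^{(n)}\nu|\le C\alpha_0^n\Var_p\nu\le2C\alpha_0^n$. With \eqref{eq:compare},
\begin{equation}\label{eq:base}
|Q^{(m_0)}\nu|\le C_1(\alpha_0^{m_0}+m_0\eps)\le\delta_0 .
\end{equation}

\subsection*{From one scale to the next}
Write $m,R,\delta$ for $m_j,R_j,\delta_j$, and let $|p|\ge K^2R^{1+\eta}$. Put $V=p+\Lambda_{2mR}$. By the last condition in \eqref{eq:choice}, every $p'\in V$ satisfies $|p'|\ge K^2R$. So \eqref{eq:far} and the induction hypothesis apply at all sites of $V$.

Let $\sigma=Q^{(2m)}\nu$. After $m$ steps the norm $|\cdot|$ is at most $\delta$, and $\|\cdot\|_K$ is at most $C$. Applying \eqref{eq:LY} to the next $m$ steps gives
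\begin{equation}\label{eq:small}
\|\sigma\|_K\le C\theta^m+C\delta\le C\delta .
\end{equation}

Let $\tilde Q^{(n)}$ now be the evolution with the cut coupling $\Phi^{V,R}$. Suppose that $\vf$ is independent of the coordinates in $p+\Lambda_{iR}$, where $1\le i\le2m$. Then $u\cdot\vf\circ\Phi^{V,R}\circ T_0$ is independent of those in $p+\Lambda_{(i-1)R}$, for every $K$-multiplier $u$. Iterating, and using $\nu\in\B_p$, we find $E_V\tilde Q^{(2m)}\nu=0$. By \eqref{eq:compare}, \eqref{eq:cut} and \eqref{eq:far},
\begin{equation}\label{eq:leak}
|E_V\sigma|\le|Q^{(2m)}\nu-\tilde Q^{(2m)}\nu|\le Cm\,\#V\,R^{-s}=Cm\,\#V\,\delta^2 .
\end{equation}

By Lemma \ref{lem:BV}(c) and \eqref{eq:small}, the measure $\sigma-E_V\sigma$ is a sum of pieces $\sigma_{p'}\in\B_{p'}$, $p'\in V$, with $\|\sigma_{p'}\|_K\le C\delta$. The induction hypothesis, applied to $Q_{3m}\cdots Q_{2m+1}$, reduces the norm $|\cdot|$ of each piece to $C\delta^2$. Add \eqref{eq:leak}, and use $\#V\le Cm^d\delta^{-2d/s}$ and $2-2d/s=1+2\eta$. We arrive at
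\begin{equation}\label{eq:step}
|Q^{(3m)}\nu|\le Cm\,\#V\,\delta^2\le C_1m^{d+1}\delta^{1+2\eta}\le\delta^{1+\eta}=\delta_{j+1}.
\end{equation}
This completes the induction. \qed

\appendix
\section{Proof of Theorem \ref{thm:main} from Theorem \ref{thm:operators}}\label{app}

Recall that $P_t^n\nu(\psi)=\int e^{it\cdot S_nf}\psi\circ T^n\dd\nu$. Theorem \ref{thm:operators}(i) with $t=0$ and $\psi=1$ gives $c_0(\nu)=1$ (take $y=0$), and then the central limit theorem. The criterion for degeneracy is part of Lemma \ref{lem:CLT}. If $\nu\ll\mu$, then \eqref{eq:Gamma} and exactness give $\lambda_t^{-n}P_t^n\nu(\psi)\to\nu(\bar u_t)\mu(u_t\psi)$, so $c_t(\nu)=\nu(\bar u_t)$.

Assume that $\Sigma$ is invertible. Let $h$ first be continuous and integrable, with $\hat h$ compactly supported. The left hand side of \eqref{eq:LLT} equals
\[
\frac{n^{k/2}}{(2\pi)^k}\int\hat h(t)\,e^{-it\cdot z}\,P_t^n\nu(\psi)\dd t .
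\]
Remove small disjoint balls of a fixed radius around the points of $\Gamma$. Only finitely many of them meet the support of $\hat h$. By Theorem \ref{thm:operators}(ii), the rest contributes $O(n^{k/2}e^{-c\sqrt n})$.

In the ball around $t_*\in\Gamma$, substitute $t=t_*+y/\sqrt n$. The integrand is then bounded by $C(e^{-c|y|^2}+e^{-c\sqrt n})$, on a domain of volume $O(n^{k/2})$. By Theorem \ref{thm:operators}(i) and dominated convergence, this ball contributes
\[
\hat h(t_*)\,e^{-it_*\cdot z}\lambda_{t_*}^n\,c_{t_*}(\nu)\,\mu(u_{t_*}\psi)\,\frac1{(2\pi)^k}\int e^{-iy\cdot z/\sqrt n}e^{-y\cdot\Sigma y/2}\dd y+o(1).
\]
The error is uniform in $z$, because $z$ appears only in a factor of modulus $1$. The last integral is $(2\pi)^k\gauss(z/\sqrt n)$. This proves \eqref{eq:LLT} for such $h$.

Let $h_0$ be the convolution of $(1+|y|)^{-k-1}$ with a nonzero, nonnegative Schwartz function whose Fourier transform has compact support. Then $h_0(y)\ge c(1+|y|)^{-k-1}$. By the case already treated, $n^{k/2}\int h_0(S_nf-z)\dd\nu$ is bounded uniformly in $n$ and $z$. Given a Schwartz function $h$ and $\delta>0$, a smooth truncation of $\hat h$ yields $h_1$, with compactly supported Fourier transform, such that
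\[
|h-h_1|\le\delta h_0,\qquad\sum_{t\in\Gamma}|\hat h(t)-\hat h_1(t)|\le\delta .
\]
Replacing $h$ by $h_1$ changes both sides of \eqref{eq:LLT} by $O(\delta)$. So \eqref{eq:LLT} holds for $h$.

If $y\ne0$ and $y\cdot\Sigma y=0$, then $y\cdot f$ is a coboundary and $\Gamma$ contains the line $\R y$. Hence $\Sigma$ is invertible in cases (a) and (b). Case (a) follows by squeezing $1_D$ between smooth compactly supported functions.

In case (b), for $t\in2\pi\Z^k$ we have $P_t=e^{-it\cdot v}P$. So we may take $u_t=1$ and $\lambda_t=e^{-it\cdot v}$, and then $c_t(\nu)=1$. Choose $h$ smooth, supported in $(-1,1)^k$, with $h(0)=1$. For $z\in\Z^k-nv$, we have $h(S_nf-z)=1_{\{S_nf=z\}}$ and $e^{-it\cdot z}\lambda_t^n=1$. Finally, $\sum_{t\in2\pi\Z^k}\hat h(t)=1$ by the Poisson summation formula. \qed

\end{document}
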